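# Sums of partial quotients: the Hausdorff dimension for every growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary function Ψ, we determine the Hausdorff dimension of the set of numbers whose partial quotients satisfy $a_1+\dots+a_n\sim\Psi(n)$. No regularity or growth condition is imposed. We also characterise when this set is nonempty and when it has full dimension. The proof develops the block-and-correction construction that Kim, Liao, Rams and Wang used for the Saint-Petersburg potential.

## 1. The problem and previous results

Let $a_1(x),a_2(x),\dots$ be the partial quotients of an irrational $x\in(0,1)$. Khinchin proved that $(a_1+\dots+a_n)/(n\log n)\to1/\log2$ in measure. Philipp [P] showed that no regular normalisation gives a strong law. This leads to the following problem.

> Given $\Psi:\mathbb N\to(0,\infty)$, find the Hausdorff dimension of $\{x:(a_1+\dots+a_n)/\Psi(n)\to1\}$.

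The best results known to me are these.

* Linear growth was treated by Cesaratto–Vallée [CV] and Iommi–Jordan [IJ].
* By Xu [X] and Wu–Xu [WX], the dimension is $1$ for a class of rates including $n\log n$, $n^a$ $(a>1)$ and $e^{n^\gamma}$ $(\gamma<1/2)$. It is $1/2$ for $e^n$, and $1/(b+1)$ for $e^{b^n}$ $(b>1)$.
* Liao–Rams [LR1] obtained dimension $1/2$ for $e^{n^\gamma}$, $\gamma\ge1/2$. In [LR2] they treated such rates for weighted sums.
* Fang–Moreira–Zhang [FMZ] analysed the drop from $1$ to $1/2$. They obtained intermediate dimensions for special rates, using a pressure equation for sets with large digits at prescribed positions.

Each of these results restricts the form or growth of Ψ. **We solve the problem for every Ψ.** To my knowledge, neither a general formula nor a necessary and sufficient condition for full dimension was known. The literature is cited from memory, and none of these results is used in the proofs.

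The starting point is [KLRW, Lemma 3.5]. There, time is cut into blocks on which Ψ barely changes. Each block is filled with free digits, followed by a short word that corrects the Birkhoff sum. The corrections are negligible in that setting, so the dimension is $1$. We show that for continued fractions a version of this scheme is always optimal, even when the corrections are expensive, and we compute their exact cost.

## 2. Results

We allow weighted sums. Let $\varphi$ be an increasing homeomorphism of $[1,\infty)$ which, for large $x$, is $C^1$ and satisfies
$$0<c\le x\varphi'(x)/\varphi(x)\le x^{o(1)}.\tag{1}$$
Put $h=\varphi^{-1}$. Examples are $x^p$ $(p>0)$ and $e^{(\log x)^b}$ $(b>1)$. **The classical problem is the case $\varphi(x)=h(x)=x$.** Set
$$S_n(x)=\sum_{i\le n}\varphi(a_i(x)),\qquad E(\Psi)=\{x:S_n(x)/\Psi(n)\to1\}.$$

Put $\Psi(0)=0$, and call Ψ *admissible* if $\Psi(n)\ge\Psi(n-1)+1$ for all $n\geq1$. The function
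$$\Psi^*(n)=\max_{0\le i\le n}(\Psi(i)+n-i)$$
is always admissible.

For a word $w=(a_1,\dots,a_m)$, let $q(w)$ be the denominator of $[0;a_1,\dots,a_m]$, and let $\sigma(w)=\sum\varphi(a_i)$ be its *weight*. The empty word has $q=1$ and weight $0$. For $s\in[0,1]$ and $\alpha\ge1$, define
$$Z_s(m,\alpha)=\sum_{|w|=m,\ \sigma(w)\le m\alpha}q(w)^{-2s},\qquad G(s,\alpha)=\lim_{m\to\infty}\frac1m\log Z_s(m,\alpha).$$
The function $G$ does not depend on Ψ. Dropping the weight constraint gives the usual pressure $P(s)$ of the Gauss map. On $(1/2,1]$, it decreases strictly and continuously from $+\infty$ to $0$.

For admissible Ψ and $\varepsilon\in(0,1]$, define
$$n_0=1,\qquad Y_j=\Psi(n_j),\qquad n_j=\min\{n:\Psi(n)>(1+\varepsilon)Y_{j-1}\},$$
$$m_j=n_j-n_{j-1}-1,\qquad \alpha_j=\frac{\varepsilon Y_{j-1}}{m_j},\qquad L_j=\log h(Y_j),\qquad \Lambda_k=\sum_{j=1}^kL_j.$$
If $m_j=0$, put $\alpha_j=1$. Admissibility gives $\alpha_j\ge1$. Let $s_k(\varepsilon)$ be the unique zero in $[0,1]$ of
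$$F_k(s)=\sum_{j=1}^km_jG(s,\alpha_j)+(1-2s)\Lambda_{k-1}-sL_k.\tag{2}$$

**Theorem 1.** For any $\Psi:\mathbb N\to(0,\infty)$, the set $E(\Psi)$ is nonempty if and only if $\Psi^*\sim\Psi$. In that case $E(\Psi)=E(\Psi^*)$. For every admissible Ψ,
$$\boxed{\ \dim_HE(\Psi)=\lim_{\varepsilon\to0}\ \liminf_{k\to\infty}s_k(\varepsilon).\ }$$

In the following corollaries Ψ is admissible, which by Theorem 1 loses no generality.

**Corollary 2 (all superlinear rates).** Suppose $\Psi(n)/n\to\infty$, and put
$$V(n)=\sum_{i\le n}\log h\!\left(\frac{\Psi(i)}i\right),\qquad \xi=\limsup_{n\to\infty}\frac{\log h(\Psi(n))}{V(n-1)}\in[0,\infty].$$
If $\xi>0$, then $\dim_HE(\Psi)=1/(2+\xi)$. If $\xi=0$, then $\dim_HE(\Psi)=\lim_{\varepsilon\to0}\liminf_k\tilde s_k$, where $\tilde s_k\in(1/2,1)$ solves
$$n_kP(s)=(2s-1)\Lambda_{k-1}+sL_k.$$

Expressions of these two shapes occur for sets with prescribed large digits in [FLWW] and [FMZ], respectively.

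**Corollary 3 (full dimension).** Let $\varphi(x)=x$. Then $\dim_HE(\Psi)=1$ if and only if $\Psi(n)/n\to\infty$ and the sum of the *distinct* integers among
$$\lfloor\log\Psi(1)\rfloor,\dots,\lfloor\log\Psi(n)\rfloor$$
is $o(n)$.

**Corollary 4 (a dichotomy).** Suppose $\Psi(n)/n\to\infty$ and $\Psi(n+1)/\Psi(n)\to1$. Put $\Omega(y)=\int_1^y\log h(v)\,dv/v$. The dimension is $1$ if $\Omega(\Psi(n))=o(n)$, and $1/2$ otherwise. For $\varphi(x)=x$, the condition is $\log\Psi(n)=o(\sqrt n)$.

**Corollary 5 (oscillating linear rates).** Let $b:[0,\infty)\to[1,B]$ be uniformly continuous, and let $\Psi(n)=\sum_{i\le n}b(\log i)$. Then $\dim_HE(\Psi)=\liminf z_n$, where $z_n$ is the zero of $\Gamma_n(s)=\sum_{i\le n}G(s,b(\log i))$.

## 3. Preliminaries

Constants $C$ may change from line to line. Let $I(w)$ be the cylinder interval of $w$. We use the standard facts
$$q(u)q(v)\le q(uv)\le2q(u)q(v),\qquad q(w)\ge2^{(|w|-1)/2},\qquad \tfrac12q(w)^{-2}\le|I(w)|\le q(w)^{-2}.\tag{3}$$
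Also, the points of $I(w)$ whose next digit is at least $A>0$ lie in an interval of length at most $q(w)^{-2}/A$.

Hypothesis (1) gives
$$h(\lambda y)\le C\lambda^Ch(y)\qquad(\lambda,y\ge1),\tag{4}$$
$$h'(y)\ge h(y)^{1-o(1)}/y,\qquad \log\log y=o(\log h(y))\qquad(y\to\infty).\tag{5}$$
Put $\zeta_s(\alpha)=\sum_{a\le h(\alpha)}a^{-2s}$. Its terms are nonincreasing, so (4) gives
$$\zeta_s(\lambda\alpha)\le C\lambda^C\zeta_s(\alpha)\qquad(\lambda,\alpha\ge1).\tag{6}$$

**Lemma 6.**

(a) The limit $G$ exists, $Z_s(m,\alpha)\le4e^{mG(s,\alpha)}$, and
$$(\zeta_s(\alpha)/4)^m\le Z_s(m,\alpha)\le(C\zeta_s(\alpha))^m.$$

(b) $G$ is continuous in $s$, and $G(1,\alpha)\le0\le G(0,\alpha)$. For $s<t$, we have $G(t,\alpha)\le G(s,\alpha)-(t-s)/2$.

(c) $G$ is nondecreasing and continuous in $\alpha$. For fixed $s$,
$$\sup_{\alpha\ge1}\big[G(s,(1+\rho)\alpha)-G(s,\alpha)\big]\to0\quad\text{as }\rho\downarrow0.$$

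(d) If $s>1/2$, then $G(s,\alpha)\uparrow P(s)$ as $\alpha\to\infty$. If $s<1$, there is $\alpha_*$ with $\inf_{m\ge0}Z_s(m,\alpha_*)>0$.

(e) If $0<s<t\le1$, there is $r\geq1$ such that $Z_s(r,\alpha)\ge4e^{rG(t,\alpha)}$ for all $\alpha\ge1$.

*Proof.* (a) Words with all digits at most $h(\alpha)$ give the lower bound in the display. For the upper bound, (6) gives
$$Z_s(m,\alpha)^{1/m}\le e\sum_aa^{-2s}e^{-\varphi(a)/\alpha}\le e\sum_{i\ge1}e^{1-i}\zeta_s(i\alpha)\le C\zeta_s(\alpha).$$
By (3), $Z_s(m,\alpha)/4$ is supermultiplicative in $m$. Hence $g_m(\alpha):=\frac1m\log(Z_s(m,\alpha)/4)$ converges to its supremum, which is $G(s,\alpha)$.

(b) By (3), (4) and the AM–GM inequality, the words counted satisfy $2^{(m-1)/2}\le q(w)\le(C\alpha^C)^m$. This gives continuity and the slope bound. The signs follow from $Z_0\ge1$ and $Z_1\le2$.

(c) Monotonicity is clear. Concatenating words of equal length shows that $G(s,\cdot)$ is midpoint concave. Being monotone, it is concave, and thus continuous on $(1,\infty)$. Since $q(w)\ge q(1,\dots,1)$, for every $\tau>0$ we have
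$$G(s,\alpha)-G(s,1)\le\tau(\alpha-1)+\log\sum_ae^{-\tau(\varphi(a)-1)}.$$
Letting $\alpha\downarrow1$ and then $\tau\to\infty$ proves continuity at $1$. This handles the supremum over $\alpha\le2$. For $\alpha\ge2$, concavity, (a) and (6) bound the increment by
$$2\rho\,[G(s,\alpha)-G(s,\alpha/2)]\le C\rho.$$

(d) For the first claim, exchange the suprema over $m$ and $\alpha$ in $g_m(\alpha)$. If $s<1$, then (3) gives $\sum_{|w|=m}q(w)^{-2s}\ge2^{(m-1)(1-s)}>4$ for some $m$. Thus $G(s,\alpha_*)>0$ for large $\alpha_*$, which implies the second claim.

(e) The monotone functions $g_r$ converge to the continuous function $G(s,\cdot)$, hence uniformly on each $[1,A]$. By (b), the claim holds on $[1,A]$ for all large $r$. It remains to choose $A$ so that it also holds for $\alpha\ge A$.

If $s\le1/2$, then $\zeta_s(\alpha)/\zeta_t(\alpha)\to\infty$. By (a), for large $A$ we have $g_r(\alpha)\ge\log(\zeta_s(\alpha)/16)\ge G(t,\alpha)$ for all $r$ and all $\alpha\ge A$.

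If $s>1/2$, choose $A$ with $G(s,A)>P(t)$. For large $r$ and all $\alpha\ge A$, we have $g_r(\alpha)\ge g_r(A)>P(t)\ge G(t,\alpha)$. ∎

### Schedules

Fix an admissible Ψ. A *schedule* is a sequence $(\varepsilon_j)$ in $(0,1]$. Define $n_j,Y_j,m_j,\alpha_j,L_j,\Lambda_k,F_k$ as before, using $\varepsilon_j$ at step $j$. *Block $j$* consists of the positions in $(n_{j-1},n_j]$. Put
$$T_k=\Lambda_k+\sum_{j\le k}m_j,\qquad M_j=m_j+2.$$
By Lemma 6(b), $F_k$ is continuous, $F_k(0)\ge0>F_k(1)$, and
$$F_k(t)\le F_k(s)-\tfrac12(t-s)T_k\qquad(s<t).\tag{7}$$
In particular, its zero exists and is unique.

We have $L_j\ge\log h(j+1)\to\infty$, and $\log M_j\le\delta m_j+C_\delta$ for every $\delta>0$. Therefore, **uniformly over all schedules**,
$$k=o(\Lambda_k),\qquad\sum_{j\le k}\log M_j=o(T_k).\tag{8}$$

Finally, define
$$E_\eta=\{x:\limsup_n|S_n(x)/\Psi(n)-1|\le\eta\},$$
so that $E_0=E(\Psi)$.

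## 4. The upper bound

**Proposition 7.** Let $0\le t<s<1$ and $0<\kappa\le1$. Suppose that for infinitely many $k$ there is a schedule, possibly depending on $k$, with $\varepsilon_1,\dots,\varepsilon_k\ge\kappa$ and $F_k(t)\le0$. Then $\dim_HE_\eta\le s$ for some $\eta>0$.

*Proof.* Put $\gamma=(s-t)/4$. By Lemma 6(c), choose $\rho\in(0,1]$ with
$$G(s,(1+2\rho)\alpha)\le G(s,\alpha)+\gamma\qquad(\alpha\ge1).$$
Let $\beta=\rho\kappa/8$ and $\eta=\beta/2$. Then $E_\eta$ is contained in the union of the sets
$$X_N=\{x:|S_n(x)/\Psi(n)-1|\le\beta\text{ for all }n\ge N\}.$$
Fix $N$, and take $k>N$ and a schedule as in the hypothesis. All constants below are independent of $k$ and of the schedule.

**Initial blocks.** The number $n_N$ is at most its value for the constant schedule $1$. Hence points of $X_N$ have boundedly many prefixes of length $n_N$. The terms with $j\le N$ in (2) are also bounded.

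**A block $N<j\le k$.** Let $x\in X_N$. The weight of block $j$ is at most $2Y_j$ and at least
$$(Y_j-Y_{j-1})-2\beta Y_j\ge\kappa Y_j/4.$$
The weight of its first $m_j$ digits is at most
$$(1+\beta)(1+\varepsilon_j)Y_{j-1}-(1-\beta)Y_{j-1}\le(1+\rho)\varepsilon_jY_{j-1}.\tag{9}$$
Write the block as $uav$, where $a$ is the last occurrence of its largest digit. Deleting $a$ leaves no more weight than deleting the final digit. Thus
$$\sigma(uv)\le(1+\rho)m_j\alpha_j.$$
Moreover, $\kappa Y_j/(4M_j)\le\varphi(a)\le2Y_j$. By (4),
$$A_j:=M_j^{-C}e^{L_j}\le a\le Ce^{L_j}.\tag{10}$$
We have $q(uav)\ge a\,q(uv)/2$. Summing over the position of $a$, its value, and the word $uv$, we get from Lemma 6(a)
$$\sum_{\text{possible blocks }w}q(w)^{-2s}\le M_j^C\exp\big(m_j(G(s,\alpha_j)+\gamma)+(1-2s)L_j\big).\tag{11}$$

**The last block.** Fix a prefix $w$ of length $n_{k-1}$. We claim that $X_N\cap I(w)$ has a cover whose sum of $s$-th powers of diameters is at most
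$$q(w)^{-2s}M_k^C\exp\big(m_k(G(s,\alpha_k)+\gamma)-sL_k\big).\tag{12}$$
Write block $k$ as $uav$, as above. The points with a given $u$ lie in an interval $J(u)$ of length at most $q(w)^{-2}q(u)^{-2}/A_k$. Take $\alpha_*$ from Lemma 6(d).

Suppose first that $\alpha_k\ge\alpha_*/\rho$. Extend each possible $u$ of length $i$ by all the words counted in $Z_s(m_k-i,\alpha_*)$. This gives
$$Z_s(m_k-i,\alpha_*)\sum_{\text{possible }u,\ |u|=i}q(u)^{-2s}\le4Z_s(m_k,(1+2\rho)\alpha_k).$$
The first factor is bounded below. Summing over $0\le i\le m_k$ shows that the intervals $J(u)$ satisfy (12).

Suppose now that $\alpha_k<\alpha_*/\rho$. Points with $v$ empty are covered by the intervals $J(u)$ with $|u|=m_k$, and these satisfy (12) by Lemma 6(a). If some point has $v$ nonempty, then (9) gives $\varphi(a)\le CM_k$. By (4) and (10), $e^{L_k}\le M_k^C$. We then cover such points by cylinders of length $n_k$, and (11) implies (12) after enlarging $C$. This proves the claim.

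**Conclusion.** Multiply (11) over $N<j<k$ and use (12) and (3). We obtain a cover of $X_N$ whose sum of $s$-th powers of diameters is at most
$$C_N\exp\Big(F_k(s)+\gamma T_k+C\sum_{j\le k}\log M_j\Big).$$
By (7), $F_k(s)\le-2\gamma T_k$. By (8), the bound tends to $0$ along the given values of $k$. Hence $\mathcal H^s(X_N)=0$ for every $N$. ∎

## 5. The lower bound

**Proposition 8.** Take a schedule with $\log(1/\varepsilon_j)=o(L_j)$, and put $\eta=\limsup\varepsilon_j$. Then $E_\eta\ne\emptyset$. If $0<t<1$ and $F_k(t)\ge0$ for all large $k$, then $\dim_HE_\eta\ge t$.

*Proof.* **Step 1: free digits and corrections.** Define
$$R_j=\int_1^{Y_j}\frac{dv}{1+\log h(v)},\qquad B_j=R_j-R_{j-1}.$$
Then $R_j\le Y_j$, $R_j=o(Y_j)$, and
$$B_j\ge\frac{\varepsilon_jY_j}{2(1+L_j)}=Y_je^{-o(L_j)}.$$
In particular $B_j\to\infty$, because $L_j=O(\log Y_j)$ by (4).

Fix a large $j_0$ and set the first $n_{j_0}$ digits equal to $1$. For $j>j_0$, assume inductively that $S_{n_{j-1}}\le Y_{j-1}+R_{j-1}$. Choose any $m_j$ *free digits* of total weight at most $m_j\alpha_j$. Then $S_{n_j-1}<Y_j+R_{j-1}$. Next choose a *correction digit* $a=a_{n_j}$ so that
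$$Y_j+R_j-B_j/2\le S_{n_j}\le Y_j+R_j.$$

This asks that $\varphi(a)$ lie in a certain interval of length $B_j/2$ inside $[B_j/2,2Y_j]$. On that interval, (4) and (5) give $h'\ge e^{(1-o(1))L_j}/Y_j$. Therefore, uniformly in all earlier choices,
$$\text{there are at least }e^{(1-o(1))L_j}\text{ permitted correction digits, all at most }Ce^{L_j}.\tag{13}$$
So for $j_0$ large the construction never stops.

For $j>j_0+1$ and $n_{j-1}\le n<n_j$, both $S_n$ and $\Psi(n)$ lie in
$$[Y_{j-1},\ (1+\varepsilon_j)Y_{j-1}+R_{j-1}].$$
Every constructed point therefore belongs to $E_\eta$.

**Step 2: a measure.** Fix $0<s<t$ and take $r$ from Lemma 6(e). Split the free positions of block $j$ into pieces of length $r$ and at most one shorter piece. On a piece of length $\ell$, independently choose a word $u$ with $\sigma(u)\le\ell\alpha_j$, with probability $q(u)^{-2s}/Z_s(\ell,\alpha_j)$. Choose each correction digit uniformly among its permitted values. This defines a probability measure $\mu$ carried by $E_\eta$.

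We record three bounds, with constants allowed to depend on $r$.

* A piece $u$ of length $r$ has probability at most $\frac14q(u)^{-2s}e^{-rG(t,\alpha_j)}$.
* By (6) and Lemma 6(a), a piece of length $\ell\le r$ begins with a given word $u$ with probability at most
$$\frac{q(u)^{-2s}\zeta_s(r\alpha_j)^{\ell-|u|}}{Z_s(\ell,\alpha_j)}\le Cq(u)^{-2s}\zeta_s(\alpha_j)^{-|u|}.\tag{14}$$
Here $\zeta_s(\alpha_j)^{-1}\le Ce^{-G(t,\alpha_j)}$.
* By (13), a correction digit $a$ has conditional probability at most $a^{-2s}e^{-(1-2s)L_j+o(L_j)}$.

Let $w$ have length $n_{k-1}+i$, where $0\le i\le m_k$, and put
$$H_k(i)=\sum_{j<k}m_jG(t,\alpha_j)+(1-2s)\Lambda_{k-1}+iG(t,\alpha_k).$$
Multiply the three bounds along $w$. By (3), each concatenation costs a factor of at most $4$. For pieces of length $r$, the factor $\frac14$ cancels this cost. There are $O(k)$ other factors, and $k=o(\Lambda_{k-1})$. Hence
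$$\mu(I(w))\le q(w)^{-2s}e^{-H_k(i)+o(\Lambda_{k-1})}.\tag{15}$$
If $i<m_k$, the same calculation for $wa$, keeping one factor $\zeta_s(\alpha_k)^{-1}$ from (14), gives
$$\mu(I(wa))\le q(w)^{-2s}e^{-H_k(i)+o(\Lambda_{k-1})}\frac{a^{-2s}}{\zeta_s(\alpha_k)}.\tag{16}$$
The error terms are uniform in $w$, $i$ and $a$.

For large $k$, the inequalities $F_{k-1}(t)\ge0$ and $F_k(t)\ge0$ give, respectively,
$$H_k(0)\ge(1-s)L_{k-1}+(t-s)\Lambda_{k-1},\qquad H_k(m_k)\ge sL_k+(t-s)\Lambda_k.\tag{17}$$
Since $H_k$ is affine in $i$,
$$H_k(i)\ge\min(s,1-s)L_{k-1}+(t-s)\Lambda_{k-1}.\tag{18}$$

**Step 3: unions of cylinders.** We claim that for every word $w$ and every set $\mathcal A$ of digits,
$$\sum_{a\in\mathcal A}\mu(I(wa))\le C\Big(\sum_{a\in\mathcal A}|I(wa)|\Big)^s.\tag{19}$$
We may discard digits with $\mu(I(wa))=0$. Only finitely many cylinders of each length have positive measure, so we may also assume that $k$ is large. Put $\Delta=\sum_{a\in\mathcal A}a^{-2}$. By (3), it suffices to bound the left side of (19) by $Cq(w)^{-2s}\Delta^s$.

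Suppose the next digit is free. Then $\#\mathcal A\le h(r\alpha_k)\le Ch(\alpha_k)$. Also $\alpha_k\le Y_{k-1}$ and $\zeta_s(\alpha_k)\ge\max(1,\frac12h(\alpha_k)^{1-2s})$. Hölder's inequality gives
$$\sum_{a\in\mathcal A}\frac{a^{-2s}}{\zeta_s(\alpha_k)}\le\frac{(\#\mathcal A)^{1-s}\Delta^s}{\zeta_s(\alpha_k)}\le Ce^{\min(s,1-s)L_{k-1}}\Delta^s.$$
Now (16) and (18) prove (19).

Suppose the next digit is a correction, with $K$ permitted values. By (13), the conditional probability of $\mathcal A$ is
$$\frac{\#\mathcal A}K\le\Big(\frac{\#\mathcal A}K\Big)^s\le\Big(\frac{Ce^{2L_k}\Delta}K\Big)^s\le e^{sL_k+o(L_k)}\Delta^s.$$
Now (15) and the second inequality in (17) prove (19).

**Step 4: arbitrary intervals.** Let $U$ be an interval with $0<|U|<1/2$. For each irrational $x\in U\cap(0,1)$, take its shortest prefix $wa$ with $|I(wa)|\le|U|$. Then $|I(w)|>|U|$, so $|w|=O(\log(1/|U|))$. At most two such cylinders $I(w)$ of each order meet $U$.

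For each $w$, the selected cylinders $I(wa)$ have total length at most $3|U|$. Thus (19) gives
$$\mu(U)\le C|U|^s\log(1/|U|).$$
The mass distribution principle yields $\dim_HE_\eta\ge s$. Let $s\uparrow t$. ∎

## 6. Proof of Theorem 1

**Nonemptiness.** Let Ψ be arbitrary and let $x\in E(\Psi)$. For each $\delta>0$, we have $\Psi(i)\le(1+\delta)S_i(x)+C_\delta$ for all $i$. Since $S_i+n-i\le S_n$ for $i\le n$,
$$\Psi(n)\le\Psi^*(n)\le(1+\delta)S_n(x)+C_\delta.$$
Hence $\Psi^*\sim\Psi$. Conversely, if $\Psi^*\sim\Psi$, then $E(\Psi)=E(\Psi^*)$. This set is nonempty by Proposition 8, applied to $\Psi^*$ with $\varepsilon_j=1/(1+\log h(j))$.

**The limit exists.** Let Ψ be admissible, and put
$$D(\varepsilon)=\liminf_ks_k(\varepsilon),\qquad d=\lim_{\eta\downarrow0}\dim_HE_\eta.$$
The second limit exists by monotonicity. Propositions 7 and 8, applied to the constant schedule $\varepsilon$, give
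$$d\le D(\varepsilon)\le\dim_HE_\varepsilon.$$
Thus $D(\varepsilon)\to d$. Clearly $\dim_HE(\Psi)\le d$.

**Passing to exact asymptotics.** Let $0<t<d$. Apply the contrapositive of Proposition 7 with some $s\in(t,d)$ and $\kappa=1/i$. It gives $k_i$ such that, for *every* schedule,
$$k\ge k_i\ \text{ and }\ \varepsilon_1,\dots,\varepsilon_k\ge1/i\quad\Longrightarrow\quad F_k(t)>0.$$
Enlarge the $k_i$ so that they increase strictly and $\log h(k_i)\ge i$. Put $\varepsilon_k=1/i$ for $k_i\le k<k_{i+1}$, and $\varepsilon_k=1$ for $k<k_1$.

This schedule tends to $0$, satisfies $\log(1/\varepsilon_k)=o(L_k)$, and has $F_k(t)>0$ for all $k\ge k_1$. Proposition 8 gives $\dim_HE(\Psi)\ge t$. Hence $\dim_HE(\Psi)=d$. ∎

## 7. Proofs of the corollaries

In this section the schedule is a constant $\varepsilon$, and constants may depend on $\varepsilon$.

### Corollary 2

If $m_j\ge1$, then $\alpha_j\ge\frac\varepsilon2\Psi(n_j-1)/(n_j-1)$, which tends to infinity. For fixed $s>1/2$, Lemma 6(d) and (8) therefore give
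$$F_k(s)=n_kP(s)-(2s-1)\Lambda_{k-1}-sL_k+o(T_k).$$
The main term also satisfies the slope bound (7). Comparing signs, we obtain
$$\max(\tfrac12,D(\varepsilon))=\liminf_k\tilde s_k.\tag{20}$$

For fixed $0<s<1/2$, Lemma 6(a) gives $G(s,\alpha)=(1-2s)\log h(\alpha)+O(1)$. Thus
$$F_k(s)=(1-2s)W_k-sL_k+O(n_k),\qquad W_k:=\sum_{j\le k}m_j\log h(\alpha_j)+\Lambda_{k-1}.\tag{21}$$
Put $n=n_k-1$, and note that $n=o(V(n))$. We show that $W_k\sim V(n)$.

The intervals $[n_{j-1},n_j)$, $j\le k$, partition $\{1,\dots,n\}$ and have lengths $\ell_j=m_j+1$. On the $j$-th interval, $Y_{j-1}\le\Psi(i)\le2Y_{j-1}$. By (4), the term $\log h(\Psi(i)/i)$ differs

* from $\log h(\alpha_j)$ by at most $C(1+\log(n/i)+\log(n/\ell_j))$, if $i>n_{j-1}$;
* from $L_{j-1}$ by at most $C(1+\log\ell_j+\log(n/\ell_j))$, if $i=n_{j-1}$.

Since $\sum_{i\le n}\log(n/i)\le n$, it follows that
$$|W_k-V(n)|\le Cn+C\sum_{j\le k}\ell_j\log(n/\ell_j).$$
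The $Y_j$ grow at least geometrically, so the numbers $\pi_j=(1+|\log(Y_{j-1}/n)|)^{-2}$ have sum bounded independently of $n$. Jensen's inequality gives $\sum\ell_j\log(n\pi_j/\ell_j)\le Cn$. Hence
$$\sum_j\ell_j\log\frac n{\ell_j}\le Cn+\sum_j\ell_j\log\frac1{\pi_j}\le Cn+2\sum_{i\le n}\log\Big(1+\log\frac{\Psi(i)}i\Big).$$
The right side is $o(V(n))$ by (5), so $W_k\sim V(n)$.

For $n_k\le i<n_{k+1}$, we have $\log h(\Psi(i))\le L_k+C$ and $V(i-1)\ge V(n_k-1)$. Hence $\limsup L_k/W_k=\xi$. By (21), $\liminf F_k(s)/W_k=1-2s-s\xi$. Therefore
$$\min(\tfrac12,D(\varepsilon))=\frac1{2+\xi}.$$
Together with (20) and Theorem 1, this proves the corollary. ∎

### Corollary 3

Suppose first that $\liminf\Psi(n)/n<A<\infty$. Under Lebesgue measure, the conditional probability of a digit $a$, given the preceding digits, is at least $1/(8a^2)$ by (3). For small $\tau>0$, the conditional expectation of $e^{-\tau a}$ is therefore at most
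$$1-\sum_a\frac{1-e^{-\tau a}}{8a^2}\le1-2A\tau,$$
because $\sum1/a$ diverges. Markov's inequality gives $Z_1(n,A)\le2e^{-A\tau n}$, so $G(1,A)<0$. By continuity, $G(s,A)<0$ for some $s<1$, and then $\sum_nZ_s(n,A)<\infty$. Every $x\in E(\Psi)$ has $S_n(x)\le An$ infinitely often. Covering by the corresponding cylinders gives $\dim_HE(\Psi)\le s<1$.

Now suppose that $\Psi(n)/n\to\infty$. Let $Q(n)$ be the sum of distinct values in the statement, and let $n_k\le n<n_{k+1}$. Each of those values is $\lfloor L_j\rfloor$ or $\lfloor L_j\rfloor+1$ for some $0\le j\le k$. Conversely, each such $\lfloor L_j\rfloor$ is one of the values, and any integer equals $\lfloor L_j\rfloor$ for boundedly many $j$. Thus $Q(n)\asymp\Lambda_k$ for large $n$.

For every $\varepsilon$, the equation defining $\tilde s_k$ and (20) now give
$$Q(n)=o(n)\iff\Lambda_k=o(n_k)\iff\tilde s_k\to1\iff D(\varepsilon)=1.$$
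Section 6 shows that $\dim_HE(\Psi)=\inf_\varepsilon D(\varepsilon)$, which completes the proof. ∎

### Corollary 4

Here $\log\Psi(n)=o(n)$, so $\xi=0$ by (4). Also $Y_j/Y_{j-1}\to1+\varepsilon$ and $L_j-L_{j-1}=O(1)$. Therefore
$$L_k=o(\Lambda_k),\qquad\Omega(Y_{k+1})\sim\Omega(Y_k)\sim\Lambda_k\log(1+\varepsilon).$$
With $\omega=\limsup\Omega(\Psi(n))/n$, this gives
$$\limsup_k\Lambda_k/n_k=\omega/\log(1+\varepsilon).$$
If $\omega=0$, then $\tilde s_k\to1$. If $\omega>0$, fix $s>1/2$. For all small $\varepsilon$, we have $(2s-1)\Lambda_{k-1}>n_kP(s)$ infinitely often, so $\liminf\tilde s_k\le s$. Corollary 2 finishes the proof. ∎

### Corollary 5

Since $n\le\Psi(n)\le Bn$, we have
$$\Lambda_k=O(\log^2n_k),\qquad m_j\to\infty,\qquad m_j\le\varepsilon Bn_{j-1},\qquad m_j\alpha_j=Y_j-Y_{j-1}+O(1).$$
Thus $\alpha_j$ differs by $o(1)$ from the mean of $b(\log i)$ over block $j$, and $\log i$ varies by at most $\varepsilon B$ on that block. For fixed $s$, the uniform continuity of $b$ and Lemma 6(c) give
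$$|F_k(s)-\Gamma_n(s)|\le(\theta(\varepsilon)+o(1))n\qquad(n_k\le n<n_{k+1}),$$
where $\theta(\varepsilon)\to0$ as $\varepsilon\to0$.

By Lemma 6(b), $\liminf\Gamma_n(s)/n$ is positive for $s<\liminf z_n$ and negative for $s>\liminf z_n$. For small $\varepsilon$, this gives $D(\varepsilon)\ge s$ in the first case and $D(\varepsilon)\le s$ in the second. Apply Theorem 1. ∎
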